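\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\tL}{\widetilde{\Lambda}}

\begin{document}
\title{Minimal classes on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Shen proved that a polarized fourfold of $K3^{[2]}$-type and Picard rank one has no minimal Hodge class, provided that the polarization satisfies a congruence. We decide the existence of a minimal Hodge class on every projective hyperk\"ahler manifold of known deformation type, with no condition on the polarization or the Picard rank. It can fail only for the types $K3^{[2]}$, $K3^{[3]}$ and $\Kum_2$, where we give exact criteria. For the type $K3^{[2]}$ we show that every minimal Hodge class is algebraic. The same argument proves the integral Hodge conjecture for a very general polarized fourfold of this type.
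\end{abstract}

\maketitle

\section{Introduction}

Matsusaka's criterion recognizes Jacobians among principally polarized abelian varieties by the presence of a curve of minimal class. In \cite{shen}, Shen proposed an analogue in weight two, in which the abelian variety becomes a hyperk\"ahler manifold and the curve becomes a surface. The first question raised by this analogy is when the minimal class exists as an integral Hodge class. The second is whether it is then algebraic. We answer the first for all known deformation types and the second for the type $K3^{[2]}$.

Let $F$ be a projective hyperk\"ahler manifold of dimension $2n\geq4$. We write $\Lambda=\HH^2(F,\Z)$, $b$ for the Beauville--Bogomolov form, $P=\Pic(F)\subset\Lambda$ and $T=P^\perp$. We identify $\HH^{4n-4}(F,\Z)$ with $\HH_4(F,\Z)$.

\begin{defn}
A class $\theta\in\HH_4(F,\Q)$ has \emph{index} $e$ if
$$
\theta\cdot\alpha\beta=e\,b(\alpha,\beta),\qquad\forall\alpha,\beta\in T.
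$$
The integers which are indices of integral Hodge classes form a nonzero subgroup of $\Z$. We denote its positive generator by $e(F)$.
\end{defn}

In the terminology of \cite{shen}, an integral class of index $1$ is \emph{minimal}, and $F$ is of \emph{Jacobian type} if some surface mapping to $F$ has minimal class. Thus $F$ has a minimal Hodge class if and only if $e(F)=1$, and $F$ is not of Jacobian type if $e(F)>1$. We call $\lambda\in\Lambda$ \emph{even} if $\lambda\notin2\Lambda$ and $b(\lambda,\Lambda)\subset2\Z$.

Shen's main theorem \cite[Theorem 1.5]{shen} concerns $F$ of $K3^{[2]}$-type with $P=\Z\lambda_0$. It states that $e(F)>1$, under the assumption that $\lambda_0$ is not an even class with $b(\lambda_0,\lambda_0)\equiv14\bmod16$. Our first result computes $e(F)$ in general. We write $\Kum_n$ for the type of the generalized Kummer variety of dimension $2n$, and $\OG6$, $\OG10$ for O'Grady's types.

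\begin{thm}\label{thm main}
Let $F$ be a projective hyperk\"ahler manifold.

(i) If $F$ is of $K3^{[2]}$-type, then $e(F)$ divides $10$. It is divisible by $5$ if and only if $b(P,P)\subset5\Z$. It is divisible by $2$ if and only if $b(P,P)\subset2\Z$ and $P$ contains no even class $\lambda$ with $b(\lambda,\lambda)\equiv14\bmod16$.

(ii) If $F$ is of $\Kum_2$-type, then $e(F)$ divides $2$. It equals $2$ if and only if $b(P,P)\subset2\Z$ and $P$ contains no even class $\lambda$ with $b(\lambda,\lambda)\equiv2\bmod16$.

(iii) If $F$ is of $K3^{[3]}$-type, then $e(F)$ divides $6$. It is divisible by $3$ if and only if $b(P,P)\subset3\Z$. It is divisible by $2$ if and only if $b(\alpha,\alpha)\in8\Z$ for all $\alpha\in P$.

(iv) If $F$ is of type $K3^{[n]}$ with $n\geq4$, $\Kum_n$ with $n\geq3$, $\OG6$ or $\OG10$, then $e(F)=1$. More precisely, there is a class $\theta\in\HH_4(F,\Z)$ which is Hodge on every deformation of $F$ and satisfies $\theta\cdot\alpha\beta=b(\alpha,\beta)$ for all $\alpha,\beta\in\Lambda$.
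\end{thm}

In Picard rank one this reads as follows.

\begin{cor}\label{cor rank one}
Let $F$ be of known deformation type, with $P=\Z\lambda_0$ and $b_0=b(\lambda_0,\lambda_0)>0$. Then $F$ has no minimal Hodge class exactly in the following cases.

(i) $F$ is of $K3^{[2]}$-type, and $\lambda_0$ is not even, or $b_0\not\equiv14\bmod16$, or $5\mid b_0$.

(ii) $F$ is of $\Kum_2$-type, and $\lambda_0$ is not even or $b_0\not\equiv2\bmod16$.

(iii) $F$ is of $K3^{[3]}$-type, and $3\mid b_0$ or $8\mid b_0$.

\noindent In each of these cases a very general $(F,\lambda_0)$ is not of Jacobian type.
\end{cor}

So the assumption in Shen's theorem can be weakened, but not dropped. One could hope to exclude the remaining polarizations by showing that their minimal Hodge classes are not algebraic. Our second result shows that the opposite is true. Throughout, \emph{algebraic} means an integral combination of classes of subvarieties.

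\begin{thm}\label{thm algebraic}
Let $F$ be a projective manifold of $K3^{[2]}$-type. Then every integral Hodge class in $\HH^4(F,\Z)$ of integer index is algebraic. In particular, every minimal Hodge class on $F$ is algebraic.
\end{thm}

\begin{cor}\label{cor ihc}
Let $F$ be a projective manifold of $K3^{[2]}$-type with $\rk P\leq10$, such that all self-adjoint Hodge endomorphisms of $T_\Q$ are scalars. Then the integral Hodge conjecture holds for $F$. In particular, it holds for a very general polarized fourfold of $K3^{[2]}$-type of any degree and divisibility.
\end{cor}

For a very general polarized $F$, Shen showed that the Hodge classes of degree $4$ modulo the algebraic ones form a quotient of $\Z/3\Z$ or $\Z/24\Z$, and that this group vanishes for the variety of lines on a very general cubic \cite[Corollary 5.4 and Theorem 5.5]{shen}. The case of degree $6$ is due to Mongardi and Ottem \cite{mo}, and we use it in the proof.

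Shen also proved that a cubic fourfold whose variety of lines is of Jacobian type is special in the sense of Hassett \cite{hassett}. We can say which discriminants are needed.

\begin{cor}\label{cor cubic}
The variety of lines on a smooth cubic fourfold $X$ has a minimal Hodge class, or equivalently a minimal algebraic class, if and only if $X$ is special of some discriminant $d\equiv2\bmod4$.
\end{cor}

The paper is organized as follows. Section 2 describes the integral classes in degree $4$, using the work of Shen, Kapfer--Menet and Markman. Section 3 proves parts (i)--(iii) of Theorem \ref{thm main}, and Section 4 proves part (iv). In Section 5 we obtain Theorem \ref{thm algebraic} by applying Markman's twisted sheaf on $F\times F$ to curves. Section 6 treats cubic fourfolds.

Two questions are left open. Suppose that $(F,\lambda_0)$ is very general of $K3^{[2]}$-type, with $\lambda_0$ even, $b_0\equiv14\bmod16$ and $5\nmid b_0$. We prove that $F$ has minimal algebraic classes, but we do not decide whether one of them is effective, that is, whether $F$ is of Jacobian type. For the other deformation types we do not decide whether the minimal Hodge classes are algebraic.

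\section{Integral classes in degree 4}

\subsection{The bilinear form of a class}
For $\theta\in\HH_4(F,\Q)$ we put $B_\theta(\alpha,\beta)=\theta\cdot\alpha\beta$. By means of $b$ we identify symmetric bilinear forms with symmetric elements of $\Lambda_\Q\otimes\Lambda_\Q$, and $\Lambda^\vee$ with a lattice in $\Lambda_\Q$. We write
$$
\alpha^{\otimes2}=\alpha\otimes\alpha,\qquad\alpha*\beta=\alpha\otimes\beta+\beta\otimes\alpha.
$$
The trace is given by $\tr(\alpha^{\otimes2})=b(\alpha,\alpha)$, so that $\tr b=\rk\Lambda$. Let $q\in\HH^4(F,\Q)$ be the image of the tensor $b$ under cup product. Then $\theta\cdot q=\tr B_\theta$.

The Hodge structure $T_\Q$ has no nonzero quotient of type $(1,1)$. Hence $B_\theta(T,P)=0$ if $\theta$ is a Hodge class. If moreover $\theta$ has index $e$, then
\begin{equation}\label{eq radical}
(B_\theta-e\,b)(T,\Lambda)=0.
\end{equation}

\subsection{The case of fourfolds}
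Let $F$ be of type $K3^{[2]}$ or $\Kum_2$. Then $\Lambda=\Z\delta\oplus\delta^\perp$, where $\delta$ is a parallel transport of half the exceptional divisor of the Hilbert--Chow morphism and $\delta^\perp$ is even and unimodular. We define $c$, $m$ and $p$ by the following table.
$$
\begin{array}{c|ccccc}
 &\rk\Lambda&b(\delta,\delta)&c&m&p\\ \hline
K3^{[2]}&23&-2&1&10&\frac25q\\
\Kum_2&7&-6&3&54&6q
\end{array}
$$
The even classes form the coset $\delta+2\Lambda$. For an even class $\lambda$ we set
$$
y(\lambda)=\tfrac18(\lambda^2+p).
$$

\begin{lem}\label{lem fourfold}
The classes $p$, $y(\lambda)$ for $\lambda$ even, and $\frac12\alpha(\alpha+\delta)$ for $\alpha\in\Lambda$, are integral. We have $B_p=cm\,b$ and
$$
B_{\alpha\beta}=c\big(b(\alpha,\beta)\,b+\alpha*\beta\big),\qquad
B_{y(\lambda)}=c\Big(\frac{b(\lambda,\lambda)+m}{8}\,b+(\lambda/2)^{\otimes2}\Big).
$$
\end{lem}
\begin{proof}
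The formula for $B_{\alpha\beta}$ is the Fujiki relation. It gives $B_q=c(\rk\Lambda+2)b$, and hence the other two formulas. Since $y(\delta+2\alpha)=y(\delta)+\frac12\alpha(\alpha+\delta)$, it remains to see that $y(\delta)$ and $\frac12\alpha(\alpha+\delta)$ are integral. For $K3^{[2]}$ this is \cite[Lemmas 2.14 and 4.3]{shen}.

For $\Kum_2$, let $u_i,u_i'$, $i=1,2,3$, be standard bases of the three hyperbolic planes of $\delta^\perp$. By \cite[Proposition 6.30]{km}, the class $\sum u_iu_i'$ is divisible by $6$, and $\frac12\alpha^2-\frac16\alpha\delta$ is integral when $\alpha$ is one of these six vectors. Hence $y(\delta)=\frac32\sum u_iu_i'$ is integral. Moreover $\alpha(\alpha+\delta)$ is divisible by $2$ for these vectors and for $\alpha=\delta$. It is additive in $\alpha$ modulo $2$, so it is always divisible by $2$.
\end{proof}

\subsection{Tautological classes}\label{sec taut}
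Let $F_0$ be either $S^{[n]}$ for a projective $K3$ surface $S$, or the generalized Kummer variety in $S^{[n+1]}$ for an abelian surface $S$. Let $\tL=K^0_{\mathrm{top}}(S)$, with the even unimodular pairing $(x,x')=-\chi(x^\vee\otimes x')$. Let $\mathcal I$ be the universal ideal sheaf on $S\times F_0$ and $v\in\tL$ the class of its fibers. For $x\in\tL$, the class
$$
\calU_x=-\mathrm{pr}_{F_0!}(\mathrm{pr}_S^*x^\vee\otimes\mathcal I)\in K^0_{\mathrm{top}}(F_0)
$$
has rank $(x,v)$. Up to a trivial summand it is the tautological class attached to $x^\vee$. Mukai's isometry $x\mapsto c_1(\calU_x)$ identifies $v^\perp$ with $\HH^2(F_0,\Z)$. We define a linear map $k:\tL_\Q\to\HH^4(F_0,\Q)$ by
\begin{equation}\label{eq k}
\ch(\calU_x)\exp\big(-c_1(\calU_v)/(v,v)\big)=(x,v)+\bar x+k(x)+\cdots,
\end{equation}
where $\bar x$ is the orthogonal projection of $x$ to $v^\perp_\Q$. If $F$ is a deformation of $F_0$, we carry all these data to $F$ by a fixed parallel transport. Thus $\Lambda=v^\perp$.

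\begin{lem}[Markman]\label{lem markman}
There is a subgroup $G$ of finite index in the stabilizer of $v$ in $\mathrm O(\tL)$ such that every $g\in G$ acts on $\Lambda$ as a monodromy operator $\mu$ with $\mu\circ k=k\circ g$. On every deformation $F$, the class $k(v)$ is Hodge and $k:\Lambda_\Q\to\HH^4(F,\Q)(1)$ is a morphism of Hodge structures.
\end{lem}
\begin{proof}
For $g$ in a subgroup of finite index, Markman constructs a monodromy operator $\mu$ and a topological line bundle $L$ with $\mu(\ch\calU_x)=\ch(\calU_{gx})\ch(L)$ for all $x$. See \cite{ma-mon} and \cite[\S3]{ma-bb} for $K3$ surfaces, and \cite[Theorem 1.2]{ma-kum} for abelian surfaces. In the abelian case $\mu$ is given on $S^{[n+1]}\times\Pic^0(S)$; lifting the loop to the relative Albanese variety gives a compatible monodromy operator of the Albanese fiber $F_0$. The factor $\ch(L)$ cancels in \eqref{eq k}, which proves the first statement.

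The monodromy group acts on $\Lambda$ with finite kernel \cite{ma-con,ma-kum}. Hence $k(v)$ and the tensor $k|_\Lambda$ are fixed by a subgroup of finite index. Such tensors are Hodge, because the Lie algebra of the Zariski closure of the monodromy group contains the Hodge operator of every deformation; see \cite[Lemma 3.2]{ma-bb} and its proof.
\end{proof}

Consider the affine lattice $A=\{w\in\tL:(w,v)=1\}$, a torsor under $\Lambda$. The second Chern class of a class of rank one is unchanged by twisting, so $c_2(\calU_w)=\frac12\bar w^2-k(w)$ for $w\in A$. To $\theta\in\HH_4(F,\Q)$ we attach the function
\begin{equation}\label{eq f}
f_\theta(w)=\theta\cdot c_2(\calU_w)=\tfrac12B_\theta(\bar w,\bar w)-\theta\cdot k(\bar w)-\frac{\theta\cdot k(v)}{(v,v)}.
\end{equation}
It lies in the space $\mathcal P$ of rational polynomials of degree at most $2$ on $A$. Another element of $\mathcal P$ is
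$$
f_0(w)=\tfrac12(w,w)=\tfrac12b(\bar w,\bar w)+\frac1{2(v,v)}.
$$
It takes integer values on $A$, because $\tL$ is even. Part (i) of the next lemma is a dual form of Markman's description of $\HH^4$ in \cite{ma-gen,ma-con}.

\begin{lem}\label{lem polynomial}
Let $F$ be projective of $K3^{[n]}$-type.

(i) The map $\theta\mapsto f_\theta$ is injective, and $\theta$ is integral if and only if $f_\theta(A)\subset\Z$.

(ii) The class $\theta$ is Hodge of index $e$ if and only if $f_\theta-ef_0$ is invariant under translation by $T$.

(iii) If $n\geq4$, the image of $\theta\mapsto f_\theta$ is $\mathcal P$. If $n=3$, it is the kernel of
$$
\tau(f)=24f(v/4)-\tr B,
$$
where $\frac12B(\bar w,\bar w)$ is the quadratic part of $f$.
\end{lem}
\begin{proof}
By \cite[Theorem 1]{ma-gen}, the ring $\HH^*(F,\Z)$ is torsion free and generated by the Chern classes of the $\calU_x$. The second differences of $w\mapsto c_2(\calU_w)$ are the products $\alpha\beta$ with $\alpha,\beta\in\Lambda$. Modulo these products $c_2(\calU_x)$ is additive in $x$, and $A$ generates $\tL$. So the $c_2(\calU_w)$ with $w\in A$ generate $\HH^4(F,\Z)$. This proves (i).

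By \eqref{eq f}, the invariance in (ii) is equivalent to \eqref{eq radical} together with $\theta\cdot k(T)=0$. Both hold for a Hodge class of index $e$, the second by Lemma \ref{lem markman}. Conversely, let $\sigma\in T_\C$ be the symplectic form. We have just seen that $\HH^4(F,\Q)$ is spanned by $\Sym^2\Lambda$, $k(\Lambda)$ and $k(v)$. Therefore
\begin{equation}\label{eq F3}
\HH^{4,0}\oplus\HH^{3,1}=\sigma\cdot(\HH^{2,0}\oplus\HH^{1,1})+\C\,k(\sigma).
\end{equation}
The two conditions imply that $\theta$ vanishes on this space, so $\theta$ is Hodge.

Finally, $\dim\mathcal P=276+23+1=300$, while $b_4(F)$ is $299$ for $n=3$ and $300$ for $n\geq4$ \cite{gs}. For $n=3$ we have $q=c_2(F)+2k(v)$ and $4q=3c_2(F)$ by \cite[Lemma 1.5 and its footnote]{ma-bb}. Hence $k(v)=-q/6$. Since $(v,v)=4$, we get $24f_\theta(v/4)=\theta\cdot q=\tr B_\theta$. As $\tau(1)\neq0$, this proves (iii).
\end{proof}

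\section{Minimal Hodge classes and the Picard lattice}

\subsection{Fourfolds}
Let $F$ be projective of type $K3^{[2]}$ or $\Kum_2$. Let $V_P$ be the group of integral Hodge classes generated by the products $\alpha\beta$ with $\alpha,\beta\in P$ and by the $y(\lambda)$ with $\lambda\in P$ even.

\begin{prop}\label{prop generators}
Let $\theta\in\HH^4(F,\Z)$ be a Hodge class of integer index. Then $c^3\theta$ is congruent modulo $V_P$ to a class $\theta'$ with $B_{\theta'}=e'b$, where $e'\in10\Z$ for the type $K3^{[2]}$ and $e'\in2\Z$ for the type $\Kum_2$. In the first case $\theta\in V_P+\Z p$.
\end{prop}
\begin{proof}
Put $\Lambda'=\Lambda+\Z\frac\delta2=\Lambda^\vee\cap\frac12\Lambda$ and $P'=P_\Q\cap\Lambda'$. Note that $c\Lambda^\vee\subset\Lambda'$. Let $e$ be the index of $\theta$. By \eqref{eq radical}, $B_\theta-eb$ is an integral form on $\Lambda/T$, whose dual lattice is $P_\Q\cap\Lambda^\vee$. Hence
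$$
B_{c^3\theta}=c^3e\,b+c\,C\qquad\text{with }C\in P'\otimes P'\text{ symmetric}.
$$

If $P$ contains no even class, then $P'=P$ and we choose a basis $\alpha_1,\dots,\alpha_s$ of $P'$. Otherwise $P$ has index $2$ in $P'$, and we choose a basis $\gamma,\alpha_1,\dots,\alpha_s$ of $P'$ with $\alpha_i\in P$. Then $2\gamma$ and $2(\gamma+\alpha_i)$ are even classes in $P$. The symmetric elements of $P'\otimes P'$ have the basis
$$
\gamma^{\otimes2},\qquad(\gamma+\alpha_i)^{\otimes2},\qquad\alpha_i*\alpha_j\ \ (i<j),\qquad\alpha_i^{\otimes2},
$$
where the terms containing $\gamma$ are omitted if $P'=P$. By Lemma \ref{lem fourfold}, we can subtract an element of $V_P$ from $c^3\theta$ and obtain an integral class whose form is
$$
B=e_1b+c\sum n_i\,\alpha_i^{\otimes2},\qquad e_1,n_i\in\Z.
$$

Intersecting this class with $\frac12\alpha(\alpha+\delta)$, we see that $B(\alpha,\alpha)+B(\alpha,\delta)\in2\Z$ for all $\alpha\in\Lambda$. The numbers $b(\alpha,\alpha)$, $b(\alpha,\delta)$ and $b(\alpha_i,\delta)$ lie in $2\Z$. It follows that $b(\sum n_i\alpha_i,\alpha)\in2\Z$ for all $\alpha$, that is, $\frac12\sum n_i\alpha_i\in P'$. Thus every $n_i$ is divisible by $2$. After subtracting $\sum\frac{n_i}2\alpha_i^2\in V_P$ we reach a class $\theta'$ with $B_{\theta'}=e'b$ and $e'\in\Z$.

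The integer $\theta'\cdot y(\delta)$ equals
$$
\frac{e'}8\Big(-2+\frac25\cdot23\Big)=\frac{9e'}{10}\qquad\text{or}\qquad\frac{e'}8(-6+6\cdot7)=\frac{9e'}2,
$$
according to the type. This gives the divisibility of $e'$. For $K3^{[2]}$, the group $\HH^4(F,\Z)$ is torsion free and $\HH^4(F,\Q)=\Sym^2\Lambda_\Q$. So a class is determined by its form, and $\theta'=\frac{e'}{10}p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (i) and (ii)]
For the type $K3^{[2]}$, Proposition \ref{prop generators} and Lemma \ref{lem fourfold} show that $e(F)$ is the greatest common divisor of the numbers
$$
10,\qquad b(\alpha,\beta)\ \ (\alpha,\beta\in P),\qquad\tfrac18\big(b(\lambda,\lambda)+10\big)\ \ (\lambda\in P\text{ even}).
$$
The last one is odd exactly when $b(\lambda,\lambda)\equiv14\bmod16$, and it is divisible by $5$ when $b(\lambda,\lambda)$ is. This proves (i).

A generalized Kummer fourfold contains the surface $Z$ which is the closure of the set of triples $\{0,x,-x\}$. It is a component of the fixed locus of an involution acting trivially on $\Lambda$, and it deforms with the fourfold \cite{ht}. So $B_Z$ vanishes on all nearby periods, and is therefore a multiple of $b$. The rational map $S\dashrightarrow Z$ has degree $2$ and pulls back $\alpha\in\HH^2(S,\Z)\subset\Lambda$ to $2\alpha$. Hence $B_Z=2b$, and $e(F)$ divides $2$. By Proposition \ref{prop generators}, we have $e(F)=1$ if and only if some generator of $V_P$ has odd index. These indices are $3b(\alpha,\beta)$ and $\frac38(b(\lambda,\lambda)+54)$. This proves (ii).
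\end{proof}

For example, if $F$ is of $K3^{[2]}$-type and $\lambda_0$ is an even polarization of square $14$, then $5y(\lambda_0)-\lambda_0^2$ is a minimal Hodge class. The obstruction persists well beyond Picard rank one, as we now show.

\begin{cor}
A projective manifold of $K3^{[2]}$-type with $\rk P\geq12$ has a minimal Hodge class. The bound $12$ is optimal.
\end{cor}
\begin{proof}
A totally isotropic subspace of $\Lambda/5\Lambda$ has dimension at most $11$, so $5\nmid e(F)$. Suppose that $b(P,P)\subset2\Z$. For dimension reasons, $P/2P$ is spanned by $\delta$ and a Lagrangian subspace $W$ of $\delta^\perp/2\delta^\perp$. So $P$ contains an even class $\lambda=j\delta+2a$, with $j$ odd and $a\in\delta^\perp$. We have $b(\lambda,\lambda)\equiv14+8Q(a)\bmod16$, where $Q(a)=\frac12b(a,a)\bmod2$. By adding elements of $2P$ to $\lambda$, we can move $a$ through its coset modulo $W$. If $Q$ were identically $1$ on this coset, we would have $Q(w)=b(a,w)$ for all $w\in W$. In a symplectic basis adapted to $W$, this says that $Q(a)$ is the Arf invariant of $Q$. That invariant is $0$ for the $K3$ lattice, a contradiction. Hence $e(F)=1$.

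Every even lattice of signature $(1,10)$ embeds primitively in the $K3$ lattice $\delta^\perp$ \cite[Theorem 1.12.4]{nikulin}. Choose one whose form is divisible by $5$. By the surjectivity of the period map and the projectivity criterion \cite{huybrechts}, it is the Picard lattice of a projective $F$, and then $5\mid e(F)$.
\end{proof}

\subsection{Sixfolds of $K3^{[3]}$-type}

\begin{proof}[Proof of Theorem \ref{thm main} (iii)]
We have $\tau(f_0)=24\cdot\frac18-23=-20$. By Lemma \ref{lem polynomial}, an integer $e$ is the index of an integral Hodge class if and only if $20e\in I$, where $I$ is the image under $\tau$ of the integer valued polynomials of degree at most $2$ on $A/T$.

Let $N$ be the orthogonal complement of $T$ in $\tL$, so that $N\cap\Lambda=P$. Since $\tL$ is unimodular, the integer valued affine functions on $A/T$ are the functions $w\mapsto(x,w)$ with $x\in N$. The integer valued polynomials of degree at most $2$ are generated by the $h_x(w)=\binom{(x,w)}2$, as one sees from $\binom{s+t}2-\binom s2-\binom t2=st$. Put $t=(x,v)$. Then $b(\bar x,\bar x)=(x,x)-t^2/4$, and
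$$
\tau(h_x)=12\cdot\frac t4\Big(\frac t4-1\Big)-b(\bar x,\bar x)=t^2-3t-(x,x).
$$
In particular,
\begin{equation}\label{eq tau}
\tau(h_{\alpha+jv})=12j(j-1)-b(\alpha,\alpha),\qquad\alpha\in P,\ j\in\Z.
\end{equation}
So $I=d\Z$ with $d\mid24$, and $e(F)=d/\gcd(d,20)$. This number divides $6$. It is divisible by $3$ if and only if $3\mid d$, and by $2$ if and only if $8\mid d$.

By \eqref{eq tau}, $d$ divides $b(\alpha,\alpha)$ for all $\alpha\in P$. So the conditions in (iii) are necessary. For the converse, let $x\in N$. The class $4x-tv$ lies in $P$ and has square $16(x,x)-4t^2$. If $b(P,P)\subset3\Z$, then $(x,x)\equiv t^2\bmod3$, and so $3\mid\tau(h_x)$. If all squares in $P$ are divisible by $8$, then $2\mid t$. The class $2x-\frac t2v\in P$ has square $4(x,x)-t^2$, so in fact $4\mid t$. Hence $x\in P+\Z v$, and $8\mid\tau(h_x)$ by \eqref{eq tau}.
\end{proof}

\section{Canonical minimal Hodge classes}

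In this section we prove Theorem \ref{thm main} (iv), one type at a time.

\subsection{The type $K3^{[n]}$ with $n\geq4$}
By Lemma \ref{lem polynomial} there is an integral class $\theta$ with $f_\theta=f_0$. By \eqref{eq f} it satisfies $B_\theta=b$ and $\theta\cdot k(\Lambda)=0$. The equality \eqref{eq F3} holds on every deformation, so $\theta$ remains a Hodge class. \qed

\subsection{The type $\Kum_n$ with $n\geq3$}
Here we do not have generators of the integral cohomology at our disposal, and we construct $\theta$ from surfaces. For $w\in A$ write $\ch(w)=(r,\eta,s)$. Since $\ch(v)=(1,0,-n-1)$, we have $s=(n+1)r-1$. So $r\in\Z$ and $\eta\in\HH^2(S,\Z)$ are coordinates on $A$, and
$$
f_0=\tfrac12\eta^2-(n+1)r^2+r.
$$

\begin{lem}\label{lem kummer}
The group $\mathcal F=\{f_\theta:\theta\in\HH_4(F_0,\Z)\}$ contains $r$ and $f_0$.
\end{lem}
\begin{proof}
Consider a family of subschemes of $S$ of length at most $4$, with constant sum, whose supports lie in a fixed curve. Since $n+1\geq4$, we can add fixed general points and translate to obtain a family in $F_0$. This does not change the Chern classes of the tautological classes. We use four such families.

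(a) The double points with fixed support form a $\PP^1$, on which $\calU_w$ has degree $r$. Two of them with distinct supports give a $\PP^1\times\PP^1$ with $f_\theta=r^2$.

(b) Consider the flags $\xi_2\subset\xi_3$ of subschemes of lengths $2$ and $3$ supported at a fixed point with ideal $\mathfrak m$. Let $J$ be the ideal of $\xi_2$. The flags form the $\PP^1$-bundle over $\PP^1$ of rank one quotients $L_2$ of $J/\mathfrak mJ$. The line bundle $L_1=\mathfrak m/J$ has degree $1$ on the base, and $J/\mathfrak mJ$ is an extension of $L_1^{-1}$ by $L_1^{2}$. The intersection numbers are therefore $L_1\cdot L_1=0$ and $L_1\cdot L_2=L_2\cdot L_2=1$. Up to a trivial summand $\calU_w=r(L_1+L_2)$, so $f_\theta=3\binom r2+r$.

From (a) and (b) we get $r,\binom r2\in\mathcal F$. Suppose now that $S=E\times E'$ is a product of elliptic curves. Fix $a\in E$ and $a'\in E'$ which are not $2$-torsion. Let $R\cong\PP^1$ parametrize the divisors $(x,a')+(-x,a')$ on $E\times\{a'\}$, and let $R'$ parametrize the divisors $(a,x')+(a,-x')$ on $\{a\}\times E'$. By Riemann--Roch for the double cover $E\to R$, the degree of $\calU_w$ on $R$ is $-(\eta\cdot E+2r)$.

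(c) The product of $R$ with a $\PP^1$ of double points supported off $E\times\{a'\}$ has $f_\theta=-r(\eta\cdot E+2r)$. So $r(\eta\cdot E)\in\mathcal F$, and likewise $r(\eta\cdot E')\in\mathcal F$.

(d) The two subschemes given by a point of $R\times R'$ are disjoint, except at one point of $R\times R'$. In local coordinates $(z,z')$ there, the colliding points are $(a+z,a')$ and $(a,a'+z')$. So the union extends to a family over the blow-up of that point, with exceptional curve $\Gamma$. Its tautological class is the sum of those of $R$ and $R'$, minus $r[\calO_\Gamma]$. The total Chern class of $-r[\calO_\Gamma]$ is $(1-\Gamma)^r$. Hence
$$
f_\theta=(\eta\cdot E+2r)(\eta\cdot E'+2r)-\binom r2.
$$

It follows that $(\eta\cdot E)(\eta\cdot E')\in\mathcal F$. The complex structures on the oriented torus $S=\mathbb R^4/\Z^4$ form a connected family, so $\mathcal F$ is the same for all of them. Each of the three partitions of the coordinates into two pairs gives a product decomposition $E_i\times E_i'$ for a suitable complex structure. Since $\frac12\eta^2=\sum_{i=1}^3(\eta\cdot E_i)(\eta\cdot E_i')$, we obtain $f_0\in\mathcal F$.
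\end{proof}

A class with polynomial $r$ vanishes on $\Sym^2\Lambda$ but not on $k(\Lambda)$. Hence the kernel of the map $\Lambda_\Q\to\HH^4(F,\Q)/\Sym^2\Lambda_\Q$ induced by $k$ is a proper subspace. It is stable under the group $G$ of Lemma \ref{lem markman}, which acts irreducibly on $\Lambda_\Q$, so it is zero. The right side of \eqref{eq F3} therefore has dimension $7$. Since $h^{4,0}=1$ and $h^{3,1}=6$ for $n\geq3$ \cite{gs}, the equality \eqref{eq F3} holds on every deformation. As before, an integral class $\theta$ with $f_\theta=f_0$ has the required properties. \qed

\subsection{O'Grady's types}
The Lie algebra $\mathfrak{so}(\Lambda_\Q)$ acts on the cohomology of $F$, and this action determines the Hodge structures of all deformations. By \cite{gklr},
$$
\HH^4(F,\Q)=\Sym^2\Lambda_\Q\oplus W\oplus W',
$$
where $W=W'=0$ for $\OG10$, while for $\OG6$ we have $W\cong\bigwedge^2\Lambda_\Q$ and $W'$ is a trivial representation. Let
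$$
\calL=\{B_\theta:\theta\in\HH_4(F,\Z),\ \theta\cdot W=0\}.
$$
Since $W'$ is always of type $(2,2)$, it suffices to prove that $b\in\calL$.

The lattices are
$$
\Lambda=U^3\oplus\langle-2\rangle^2\quad(\OG6),\qquad\Lambda=U^3\oplus E_8(-1)^2\oplus A_2(-1)\quad(\OG10).
$$
The monodromy group preserves the isotypic component $W$, and its image in $\mathrm O(\Lambda)$ is $\mathrm O^+(\Lambda)$ \cite{mr,onorati}. As $\mathrm O(\Lambda)=\pm\mathrm O^+(\Lambda)$, the group $\calL$ is stable under $\mathrm O(\Lambda)$. We say that $z\in\Lambda$ has \emph{divisibility one} if $b(z,\Lambda)=\Z$.

\begin{lem}\label{lem og}
For $\OG6$ (resp.\ $\OG10$), the group $\calL$ contains

(i) $z^{\otimes2}$ for every $z\in\Lambda$ of divisibility one and square $-2$ (resp.\ $-4$);

(ii) $2\ell^{\otimes2}$ for every $\ell\in\Lambda^\vee$ of square $-1/2$ (resp.\ $-2/3$).
\end{lem}
\begin{proof}
By Eichler's criterion \cite[Proposition 3.3]{ghs}, the vectors in (i) form one $\mathrm O(\Lambda)$-orbit, and so do those in (ii). We need one example of each.

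Let $(S,H)$ be a polarized abelian (resp.\ $K3$) surface of Picard rank one with $H^2=2$, and let $v_0=(0,H,-2)$. Let $M$ be the moduli space of semistable sheaves with Mukai vector $2v_0$, or its Albanese fiber in the abelian case. We take for $F$ the symplectic resolution of $M$, with exceptional divisor $\Sigma$. By \cite{pr1,pr2}, the Mukai homomorphism identifies $v_0^\perp$ isometrically with $\Sigma^\perp\subset\Lambda$, and $b(\Sigma,\Sigma)=-8$ (resp.\ $-6$).

For $C\in|2H|$ the sheaf $\calO_C$ has Mukai vector $2v_0$. It is stable, since a proper subcurve $C'$ has class $H$ and $\chi(\calO_{C'})=-1>-2$. So $|2H|\cong\PP^n$ embeds in $F$, away from $\Sigma$. The universal sheaf over it has class $[\calO]-[\calO(-2H)\boxtimes\calO(-1)]$. Hence $x\in v_0^\perp$ has degree $\pm(x,v(\calO_S))$ on a line. Since $(v(\calO_S),v_0)=(v_0,v_0)=2$, the class of a line in $\Lambda^\vee$ is $\pm z$, where $z=v(\calO_S)-v_0\in v_0^\perp$. This vector has square $-2$ (resp.\ $-4$), and its product with $(0,0,1)\in v_0^\perp$ is $-1$. A plane in $|2H|$ has the form $z^{\otimes2}$.

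By \cite{ls}, at a point $[\mathcal G\oplus\mathcal G]$ the resolution is, up to a smooth factor, the contraction of the zero section in the cotangent bundle of the Lagrangian Grassmannian $Q$ of $\C^4$. Here $Q$ is a quadric threefold, and its cotangent bundle is $\Sym^2\mathcal S$ for the tautological subbundle $\mathcal S$. The divisor $\Sigma$ is defined by the determinant, so $\calO(\Sigma)|_Q=(\det\mathcal S)^2=\calO_Q(-2)$. The classes in $v_0^\perp$ restrict to zero on $Q$. Thus a line in $Q$ has class $\ell=\Sigma/4$ (resp.\ $\Sigma/3$), and a hyperplane section of $Q$ has the form $2\ell^{\otimes2}$.

It remains to see, for $\OG6$, that these two surfaces vanish on $W$. The submanifolds $\PP^3$ and $Q$ are Lagrangian. By \cite{voisin-lag}, each of them deforms with $F$ as long as the class $\gamma$ of its lines remains Hodge. The class of the surface stays Hodge along this hypersurface, and so it is invariant under $\mathfrak{so}(\gamma^\perp)$. As a representation of this Lie algebra, $W\cong\bigwedge^2\gamma^\perp\oplus\gamma^\perp$ has no trivial summand.
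\end{proof}

Let $u_i,u_i'$, $i=1,2,3$, be the standard bases of the three copies of $U$.

\emph{The type $\OG6$.} Let $\ell_1,\ell_2$ be the halves of the generators of $\langle-2\rangle^2$. If $u$ is one of the $u_i,u_i'$, then Lemma \ref{lem og} gives
$$
u^{\otimes2}=2(\ell_1+u)^{\otimes2}-(2\ell_1+u)^{\otimes2}+2\ell_1^{\otimes2}\in\calL.
$$
Hence $u_i*u_i'=u_i^{\otimes2}+(u_i')^{\otimes2}-(u_i-u_i')^{\otimes2}\in\calL$, and
$$
b=\sum_{i=1}^3u_i*u_i'-2\ell_1^{\otimes2}-2\ell_2^{\otimes2}\in\calL.
$$

\emph{The type $\OG10$.} Put $u=u_1$ and $u'=u_1'$, and let $\Lambda_1$ be their orthogonal complement. The vectors $z_1=u_2-2u_2'$, $z_2=u_3-2u_3'+2u_2'$ and $z_1+z_2$ have divisibility one and square $-4$, and the same holds after adding $u$. So $z*u+u^{\otimes2}\in\calL$ for each of these three vectors $z$. It follows that $u^{\otimes2}\in\calL$. By Eichler's criterion, $\calL$ contains the square of every isotropic vector of divisibility one.

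Such vectors span $\Lambda_1$, so $z*u$ and $z*u'$ lie in $\calL$ for all $z\in\Lambda_1$. Using the isotropic vector $z+u-\frac12b(z,z)u'$, we find $z^{\otimes2}\equiv\frac12b(z,z)\,u*u'$ modulo $\calL$. Therefore
$$
C\equiv\tfrac12\tr(C)\,u*u'\pmod{\calL}
$$
for all symmetric $C\in\Lambda_1\otimes\Lambda_1$. The vector $u-2u'$ shows that $2\,u*u'\in\calL$.

Now $3(b-u*u')$ lies in $\Lambda_1\otimes\Lambda_1$ and has trace $66$. So $3b\equiv36\,u*u'\equiv0$. Next, let $\ell_1,\ell_2,\ell_3\in A_2(-1)^\vee$ be vectors of square $-2/3$ with sum zero. The form of $A_2(-1)$ is $-\sum\ell_i^{\otimes2}$. Thus $b-u*u'+\sum\ell_i^{\otimes2}$ is the form of a unimodular lattice of rank $20$, and it lies in $\Lambda_1\otimes\Lambda_1$. This gives $2b\equiv22\,u*u'-\sum2\ell_i^{\otimes2}\equiv0$. Hence $b\in\calL$, and the proof of Theorem \ref{thm main} is complete. \qed

\section{Algebraic classes in degree 4}

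In this section $F$ is projective of $K3^{[2]}$-type. The integral cohomology of $F$, and so of $F\times F$, is torsion free. A subscript $1$ or $2$ denotes pull-back from a factor of $F\times F$, and $\mathfrak B\in\Lambda_\Q\otimes\Lambda_\Q\subset\HH^4(F\times F,\Q)$ is the tensor $b$. Let $Y\subset F\times F$ be the complement of the diagonal. Restriction to $Y$ is an isomorphism on cohomology in degrees at most $6$.

We use Markman's twisted sheaf on $F\times F$. It has served as a correspondence before, with rational coefficients, in the work of Charles--Markman \cite{cm} and Shen--Vial \cite{sv}.

\begin{lem}\label{lem azumaya}
There is a coherent algebraic sheaf of algebras $\mathcal A$ on $F\times F$ which is Azumaya of degree $2$ on $Y$ and satisfies $c_2(\mathcal A)=p_1+p_2+4\mathfrak B$. In particular, $p$ is algebraic.
\end{lem}
\begin{proof}
On $S^{[2]}\times S^{[2]}$, let $\mathcal E_0$ be the relative $\mathcal Ext^1$ sheaf of the two universal ideal sheaves. It has rank $2$. Let $\kappa_2$ be the term of degree $4$ in $\ch(\mathcal E_0)\exp(-c_1(\mathcal E_0)/2)$. By \cite[Theorem 1.4 and \S2.2]{ma-bb}, there is a reflexive twisted sheaf $\mathcal E$ of rank $2$ on $F\times F$, locally free on $Y$, such that $c_2(\mathcal End\,\mathcal E)$ is the parallel transport of $-4\kappa_2$. The sheaf $\mathcal A=\mathcal End\,\mathcal E$ is untwisted, hence algebraic by GAGA.

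Let $\{x_i\}$ and $\{x^i\}$ be dual bases of $\tL$. By the K\"unneth decomposition of the universal sheaf, the class of $\mathcal E_0$ away from the diagonal is $\sum_i\calU_{x_i}^\vee\boxtimes\calU_{x^i}$. So \eqref{eq k} gives
$$
\kappa_2=k(v)_1+k(v)_2-\mathfrak B.
$$
We have $q=c_2(F)+2k(v)$ by \cite[Lemma 1.5]{ma-bb} and $c_2(F)=3p$ by \cite[\S5]{shen}. Thus $k(v)=-p/4$, which proves the formula. The restriction of the algebraic class $c_2(\mathcal A)$ to $\{x\}\times F$ is $p$.
\end{proof}

\begin{lem}\label{lem untwist}
Let $\lambda\in P$ be even. Then there is a coherent sheaf $\mathcal V$ on $F\times F$ such that, in cohomological degrees at most $6$,
$$
\ch(\mathcal V)=\exp\Big(\frac{\lambda_1+\lambda_2}2\Big)\Big(2-\frac{p_1+p_2}4-\mathfrak B\Big).
$$
\end{lem}
\begin{proof}
The algebra $\mathcal A|_Y$ has a class in $\HH^2(Y,\Z/2\Z)$, the obstruction to lifting its structure group from $\mathrm{PGL}_2$ to $\mathrm{SL}_2$. This class is the reduction of $\mu_1+\mu_2'$ for some $\mu,\mu'\in\Lambda$. So $\mathcal A|_Y$ is the endomorphism algebra of a topological bundle of rank $2$ with $c_1=\mu_1+\mu'_2$, and $c_2(\mathcal A)=4c_2-c_1^2$. Hence $p+\mu^2$ is divisible by $4$. By Lemma \ref{lem fourfold},
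$$
\big(10+b(\mu,\mu)\big)b(\alpha,\beta)+2b(\mu,\alpha)b(\mu,\beta)\in4\Z,\qquad\forall\alpha,\beta\in\Lambda.
$$
Taking $\alpha=\beta$, we get $b(\mu,\Lambda)\subset2\Z$. Taking $b(\alpha,\beta)=1$, we then get $b(\mu,\mu)\equiv2\bmod4$. So $\mu$ is even, that is, $\mu\equiv\lambda\bmod2\Lambda$. The same holds for $\mu'$.

The class of $\mathcal A|_Y$ is therefore the reduction of the divisor class $\lambda_1+\lambda_2$. By the Kummer sequence its Brauer class vanishes. Thus $\mathcal A|_Y=\mathcal End\,\mathcal V$ for an algebraic bundle $\mathcal V$ of rank $2$ with $c_1(\mathcal V)\equiv\lambda_1+\lambda_2\bmod2$. Since $P$ is saturated in $\Lambda$, we can twist $\mathcal V$ by a line bundle so that $c_1(\mathcal V)=\lambda_1+\lambda_2$. Its Chern roots are $\frac12c_1(\mathcal V)\pm\zeta$ with $\zeta^2=-\frac14c_2(\mathcal A)$. This gives the formula on $Y$, and hence for any coherent extension of $\mathcal V$ to $F\times F$.
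\end{proof}

\begin{prop}\label{prop y algebraic}
If $\lambda\in P$ is even, then $y(\lambda)$ is algebraic.
\end{prop}
\begin{proof}
There is an integral Hodge class $\gamma\in\HH^6(F,\Z)$ with $\gamma\cdot\alpha=\frac12b(\lambda,\alpha)$ for all $\alpha\in\Lambda$. The integral Hodge conjecture holds for one-cycles on projective manifolds of $K3^{[n]}$-type \cite[Theorem 0.1]{mo}, so $\gamma$ is algebraic. Since $c_1(F)=0$, for every integer $j$ there is an integral combination $\xi$ of structure sheaves of curves and points with
$$
\ch(\xi)\,\mathrm{td}(F)=\gamma+j[\mathrm{pt}].
$$
Consider the class $\xi'=\mathrm{pr}_{2!}([\mathcal V]\cdot\mathrm{pr}_1^*\xi)$ in the algebraic $K$-group of $F$. By Grothendieck--Riemann--Roch and Lemma \ref{lem untwist}, in degrees at most $4$ we have
$$
\ch(\xi')=\exp\Big(\frac\lambda2\Big)\Big(t\Big(2-\frac p4\Big)-\frac\lambda2\Big),\qquad t=j+\frac{b(\lambda,\lambda)}4.
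$$
As $b(\lambda,\lambda)\equiv2\bmod4$, we can choose $j$ so that $t=\frac12$. Then
$$
\ch(\xi')=1-\tfrac18(\lambda^2+p)+\cdots.
$$
Hence $c_1(\xi')=0$ and $c_2(\xi')=y(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm algebraic}]
By Proposition \ref{prop generators}, an integral Hodge class of integer index lies in $V_P+\Z p$. The generators of this group are algebraic by Lemma \ref{lem azumaya} and Proposition \ref{prop y algebraic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor ihc}]
By the Lefschetz theorem and \cite{mo}, only degree $4$ is in question. Let $\theta\in\HH^4(F,\Z)$ be a Hodge class. The form $B_\theta|_T$ defines a self-adjoint Hodge endomorphism of $T_\Q$. So $\theta$ has an index $e\in\Q$, and $e\,b(T,T)\subset\Z$. For every prime $l$, the radical of $\Lambda/l\Lambda$ has dimension at most one, so a totally isotropic subspace has dimension at most $12$. Since $T$ is saturated of rank at least $13$, the values of $b$ on $T$ generate $\Z$. Hence $e\in\Z$, and Theorem \ref{thm algebraic} applies. For a very general polarized $F$, the Picard rank is one and all Hodge endomorphisms of $T_\Q$ are scalars.
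\end{proof}

\section{Cubic fourfolds}

Let $X$ be a smooth cubic fourfold with hyperplane class $h$, and let $F$ be its variety of lines. By \cite{bd}, the Pl\"ucker class $g\in\Lambda$ is even with $b(g,g)=6$. Moreover, the Abel--Jacobi map identifies the primitive Hodge classes in $\HH^4(X,\Z)$ with $P_0=g^\perp\cap P$, reversing the sign of the form.

\begin{proof}[Proof of Corollary \ref{cor cubic}]
Let $\mu\in P_0$ be indivisible. The saturation of the lattice spanned by $h^2$ and the class corresponding to $\mu$ has discriminant $-3b(\mu,\mu)$ or $-b(\mu,\mu)/3$. Every saturated rank two lattice of Hodge classes containing $h^2$ arises in this way. So $X$ is special of some discriminant $d\equiv2\bmod4$ if and only if some $\mu\in P_0$ has $b(\mu,\mu)\equiv2\bmod4$.

If such a $\mu$ exists, then $g+2\mu$ is even and its square is congruent to $14$ modulo $16$. Since $5\nmid b(g,g)$, Theorem \ref{thm main} gives $e(F)=1$. The minimal Hodge classes are algebraic by Theorem \ref{thm algebraic}.

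Otherwise all squares in $P_0$ are divisible by $4$. Since $b(g,P)\subset2\Z$, we have $3P\subset\Z g\oplus P_0$. It follows that $b(P,P)\subset2\Z$. If $\lambda\in P$ is even, then $\lambda-g\in2P$, so $3\lambda=jg+2\mu$ with $j$ odd and $\mu\in P_0$. This gives $b(\lambda,\lambda)\equiv6\bmod16$. Hence $e(F)=2$.
\end{proof}

Shen conjectured that $F$ is of Jacobian type whenever $X$ is rational \cite[Conjecture 1.6]{shen}. By Corollary \ref{cor cubic}, this conjecture implies that a very general special cubic fourfold of discriminant divisible by $4$ is irrational. The discriminants $d\equiv2\bmod4$ are those for which Voisin proved that $\mathrm{CH}_0(X)$ is universally trivial \cite[Theorem 5.6]{voisin-cubic}.

\begin{thebibliography}{99}

\bibitem{bd} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985).

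\bibitem{cm} F.~Charles and E.~Markman, \emph{The standard conjectures for holomorphic symplectic varieties deformation equivalent to Hilbert schemes of K3 surfaces}, Compos. Math. \textbf{149} (2013).

\bibitem{gs} L.~G\"ottsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993).

\bibitem{gklr} M.~Green, Y.-J.~Kim, R.~Laza and C.~Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, Math. Ann. \textbf{382} (2022).

\bibitem{ghs} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009).

\bibitem{hassett} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000).

\bibitem{ht} B.~Hassett and Y.~Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. \textbf{13} (2013).

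\bibitem{huybrechts} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999); erratum, \textbf{152} (2003).

\bibitem{km} S.~Kapfer and G.~Menet, \emph{Integral cohomology of the generalized Kummer fourfold}, Algebr. Geom. \textbf{5} (2018). Numbering as in arXiv:1607.03431.

\bibitem{ls} M.~Lehn and C.~Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem{ma-gen} E.~Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. \textbf{208} (2007).

\bibitem{ma-mon} E.~Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{17} (2008).

\bibitem{ma-con} E.~Markman, \emph{Integral constraints on the monodromy group of the hyperk\"ahler resolution of a symmetric product of a K3 surface}, Internat. J. Math. \textbf{21} (2010).

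\bibitem{ma-bb} E.~Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. \textbf{29} (2020). Numbering as in arXiv:1105.3223.

\bibitem{ma-kum} E.~Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem{mo} G.~Mongardi and J.~C.~Ottem, \emph{Curve classes on irreducible holomorphic symplectic varieties}, Commun. Contemp. Math. \textbf{22} (2020). Numbering as in arXiv:1805.12019.

\bibitem{mr} G.~Mongardi and A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. \textbf{146} (2021).

\bibitem{nikulin} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

\bibitem{onorati} C.~Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{31} (2022).

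\bibitem{pr1} A.~Perego and A.~Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. \textbf{678} (2013).

\bibitem{pr2} A.~Perego and A.~Rapagnetta, \emph{Factoriality properties of moduli spaces of sheaves on abelian and K3 surfaces}, Int. Math. Res. Not. (2014).

\bibitem{shen} M.~Shen, \emph{Hyperk\"ahler manifolds of Jacobian type}, J. Reine Angew. Math. \textbf{712} (2016). Numbering as in arXiv:1206.2063.

\bibitem{sv} M.~Shen and C.~Vial, \emph{The Fourier transform for certain hyperk\"ahler fourfolds}, Mem. Amer. Math. Soc. \textbf{240} (2016).

\bibitem{voisin-lag} C.~Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179} (1992).

\bibitem{voisin-cubic} C.~Voisin, \emph{On the universal $\mathrm{CH}_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. \textbf{19} (2017).

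\end{thebibliography}

\end{document}
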